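\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbf C}}
\renewcommand{\P}{{\mathbf P}}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Product decomposition for jets of entire curves]{An Elementary Proof of the Product Decomposition for Jets of Entire Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Noguchi and Winkelmann showed that the jet lifts of an entire curve in a semi-abelian variety $A$ have Zariski closures which are direct products, if the curve has finite order or if $A$ is a simple abelian variety. We give a short proof without jets of jets and without the estimates of Nevanlinna theory. The first case is handled by one algebraic vector field, and the second by rescaling twice. We also give an explicit version of their counter-example to the general statement.
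\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex semi-abelian variety of dimension $n$, with exponential map $\exp:\C^n\to A$. Write a holomorphic map $f:\C\to A$ as $f=\exp\circ F$ with $F:\C\to\C^n$ holomorphic, and fix $k\geq0$. In the canonical trivialization $J_k(A)\cong A\times\C^{nk}$, the $k$-th jet lift of $f$ is
\[
J_k(f)=(f,g),\qquad g=(F',\ldots,F^{(k)}).
\]
Throughout, $X_k\subset A\times\C^{nk}$ and $W_k\subset\C^{nk}$ are the Zariski closures of the images of $J_k(f)$ and of $g$.

Correcting statements in \cite{N98} and \cite{SY96}, Noguchi and Winkelmann proved in \cite{NW03}, Theorem~2.5, that $X_k$ is the product of $W_k$ with a translate of a semi-abelian subvariety if $f$ has finite order, and that $X_k=A\times W_k$ if $A$ is a simple abelian variety and $f$ is nonconstant. They divide $X_k$ by its stabilizer, show that a projection of a high jet space of the quotient has maximal rank, and compare order functions across the resulting algebraic field extension. Later work on the stabilizer of $X_k$ also combines jet projections with Nevanlinna theory; see \cite{N22}, \S4, and \cite{W26}, \S2. The finite order case can alternatively be deduced from the Ax--Schanuel theorem \cite{A72}.

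Here we prove both assertions directly (Theorems \ref{finite} and \ref{simple}). Besides standard facts on algebraic varieties and groups, we need only the identity theorem, Cauchy's estimates, and the theorems of Montel and Liouville. In particular, we do not use the lemma on the logarithmic derivative or the theorems of Bloch--Ochiai and Ax--Schanuel.

The finite order argument borrows a construction from differential Galois theory. The argument for simple $A$ extends Green's use of Brody's lemma in \cite{G78}, which gives the case $k=0$. The step we add is a preliminary rescaling that makes the coefficients of a differential equation for $f$ constant in the limit. More precise credits are given in Remarks \ref{galois} and \ref{brody}.

\section{The finite order case}

As in \cite{NW03}, the growth hypothesis is used only through the following fact from \cite{NWY02}, \S3: \emph{if $f$ has finite order, then $F$ is a polynomial map.} We recall the reason. In suitable linear coordinates, with $p$ the dimension of the toric part of $A$, the order function is (loc.\ cit.)
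\[
T_f(r)=\frac1{2\pi}\int_{|z|=r}
\Big(\sum_{i\leq p}(\Re F_i)^++\frac12\sum_{i>p}|F_i|^2\Big)\,d\theta+O(1).
\]
If $T_f(r)=O(r^\lambda)$ with $\lambda>0$, then $|u|=2u^+-u$ and the mean value property give $\int_{|z|=r}|\Re F_i|\,d\theta=O(r^\lambda)$ for all $i$. For $\nu\geq1$ the $\nu$-th Taylor coefficient of $F_i$ is $\frac1\pi\int_{|z|=r}z^{-\nu}\,\Re F_i\,d\theta$, so it vanishes when $\nu>\lambda$.

Instead of the jets of $f$ we study its graph.

\begin{lemma}\label{constant}
A holomorphic map from $\C$ to a semi-abelian variety whose graph is Zariski closed is constant.
\end{lemma}

\begin{proof}
The graph is an irreducible curve projecting bijectively onto the smooth curve $\C$. This projection is therefore an isomorphism, and the map is a morphism. Its composite with the projection to the abelian quotient extends to $\P_1$, and hence is constant. So the map takes values in a coset of a torus $(\C^*)^p$. There its components are polynomials without zeros.
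\end{proof}

\begin{lemma}\label{graph}
Suppose that $F$ is polynomial and $f(0)=0$. Then the Zariski closure $Y$ of the graph of $f$ in $\C\times A$ equals $\C\times B$ for a semi-abelian subvariety $B\subset A$.
\end{lemma}

\begin{proof}
By the identity theorem $Y$ is irreducible. Let $\partial_1,\ldots,\partial_n$ be the invariant vector fields on $A$ given by the coordinates of $\C^n$. The translated graphs $\gamma_x(z)=(z,x+f(z))$, $x\in A$, are integral curves of
\[
\xi=\frac{\partial}{\partial z}+\sum_{i=1}^nF_i'(z)\,\partial_i,
\]
and this vector field is algebraic because $F$ is polynomial.

We claim that if $\gamma_x(z_0)\in Y$ for some $z_0$, then $\gamma_x(\C)\subset Y$. Let $I$ be the ideal of $Y$ in an affine neighborhood of $\gamma_x(z_0)$. For $\varphi\in I$ we have $(\xi\varphi)\circ\gamma_0=(\varphi\circ\gamma_0)'=0$. Since $\gamma_0(\C)$ is Zariski dense in $Y$, this shows $\xi I\subset I$. Consequently
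\[
(\varphi\circ\gamma_x)^{(l)}(z_0)=(\xi^l\varphi)(\gamma_x(z_0))=0
\qquad(\varphi\in I,\ l\geq0),
\]
and the claim follows from the identity theorem.

Put $B=\{x\in A:(0,x)\in Y\}$, a Zariski closed set containing $0$. By the claim,
\begin{equation}\label{fibers}
Y=\{(z,b+f(z)):z\in\C,\ b\in B\}.
\end{equation}
Translation by $b\in B$ maps the graph of $f$ into $Y$. So it maps $Y$ into $Y$, and onto $Y$ by irreducibility and dimension. Over $z=0$ this says $B+b=B$. Hence $B$ is an algebraic subgroup.

Let $\bar f:\C\to A/B$ be the map induced by $f$. By \eqref{fibers}, $Y$ is the full preimage of the graph of $\bar f$ under the quotient map $\C\times A\to\C\times A/B$. That graph is therefore Zariski closed, and $\bar f=0$ by Lemma \ref{constant}. Now \eqref{fibers} reads $Y=\C\times B$. As $Y$ is irreducible, $B$ is connected.
\end{proof}

\begin{theorem}[\cite{NW03}, Theorem 2.5, first part]\label{finite}
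If $f:\C\to A$ has finite order, then there is a semi-abelian subvariety $B\subset A$ such that $X_k=(B+f(0))\times W_k$ for every $k\geq0$.
\end{theorem}

\begin{proof}
Translating $f$ does not change $g$, so we may assume $f(0)=0$. Since $g$ is polynomial, $(z,x)\mapsto(x,g(z))$ is a morphism $\C\times A\to A\times\C^{nk}$. It maps the graph of $f$ onto $J_k(f)(\C)$, and it maps the closure $\C\times B$ of the graph onto $B\times g(\C)$. These two images have the same Zariski closure, that is, $X_k=B\times W_k$.
\end{proof}

\begin{remark}\label{galois}
The group $B$ is the differential Galois group, in Kolchin's sense, of the connection $\xi$. That the closure of a horizontal leaf is a principal bundle under an algebraic subgroup is well known (see \cite{BCFN}, \S2.3), and the proof of Lemma \ref{graph} reproves this in a simple case. Contact of infinite order is also the source of invariance in \cite{NW03}, Lemma~2.3.
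\end{remark}

\section{The case of a simple abelian variety}

An equation for $X_k$ can be read as a moving hypersurface of $A$ which contains $f(z)$ and whose coefficients are polynomials in $g(z)$. We shall rescale $z$ so that, in the limit, the hypersurface is fixed and $f$ is a translate of a one-parameter subgroup. Each of these two effects comes from the following form of the Brody--Zalcman lemma.

\begin{lemma}\label{rescale}
Let $m\geq1$, and let $h_j:\C\to\C^N$ be holomorphic maps with $\max_{|z|\leq1}\|h_j(z)\|\to\infty$. After passing to a subsequence, there are points $z_j$ with $|z_j|<2$ and positive numbers $r_j\to0$ such that $r_j^m\,h_j(z_j+r_jt)$ converges, locally uniformly in $t\in\C$, to a nonzero constant.
\end{lemma}

\begin{proof}
Let $R_j$ be the maximum of $(2-|z|)\,\|h_j(z)\|^{1/m}$ on $|z|\leq2$, attained at $z_j$. Then $R_j\to\infty$. Put
\[
r_j=\|h_j(z_j)\|^{-1/m}=(2-|z_j|)/R_j,
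\]
so that $r_j\to0$. For $|t|\leq R_j/2$ we have $2-|z_j+r_jt|\geq r_jR_j/2$, and hence $\|r_j^mh_j(z_j+r_jt)\|\leq2^m$. At $t=0$ this norm is $1$. By Montel's theorem a subsequence converges to a bounded entire map which has norm $1$ at the origin. It is constant by Liouville's theorem.
\end{proof}

\begin{lemma}\label{twice}
Suppose that $A$ is compact and $f$ is nonconstant. Let $P:\C^{nk}\to\C^N$ be a polynomial map such that $h=P\circ g$ is not identically zero. Then there are affine maps $\alpha_j:\C\to\C$, scalars $\lambda_j$, a point $x\in A$ and nonzero vectors $v\in\C^n$, $c\in\C^N$ such that, for every $t\in\C$,
\[
f(\alpha_j(t))\to x+\exp(tv),\qquad \lambda_j\,h(\alpha_j(t))\to c.
\]
\end{lemma}

\begin{proof}
We first find $z_j,r_j,\lambda_j$ and $c\neq0$ such that, with $G_j(t)=F(z_j+r_jt)$,
\begin{equation}\label{first}
\lambda_j\,h(z_j+r_jt)\to c\ \text{ locally uniformly},\qquad
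\max_{|t|\leq1}\|G_j'(t)\|\to\infty.
\end{equation}
If $h$ is constant, take $\lambda_j=1$, $r_j=j$, and for $z_j$ a fixed point where $F'\neq0$. Otherwise choose $w_j$ with $\|h(w_j)\|\to\infty$, and apply Lemma \ref{rescale} to the maps $z\mapsto h(w_j+z)$ with
\[
m=k\deg P+1.
\]
After absorbing $w_j$ into $z_j$, we obtain the first half of \eqref{first} with $r_j\to0$ and $\lambda_j=r_j^m$. Suppose that the $G_j'$ were uniformly bounded on the unit disk along a subsequence. Cauchy's estimates would then give
\[
r_j^l\,F^{(l)}(z_j)=G_j^{(l)}(0)=O(1)\qquad(1\leq l\leq k).
\]
Thus $g(z_j)=O(r_j^{-k})$ and $r_j^mh(z_j)=O(r_j)$, contradicting $c\neq0$. This proves \eqref{first}.

Next apply Lemma \ref{rescale} to the maps $G_j'$ with $m=1$. Along a subsequence we get $|t_j|<2$ and $\rho_j\to0$ with $\rho_jG_j'(t_j+\rho_jt)\to v\neq0$. Put
\[
\alpha_j(t)=z_j+r_j(t_j+\rho_jt).
\]
Then $(F\circ\alpha_j)'\to v$ locally uniformly, so $F(\alpha_j(t))-F(\alpha_j(0))\to tv$. Since $A$ is compact, we may assume that $f(\alpha_j(0))$ converges to a point $x$. This gives the first limit. The second follows from \eqref{first}, because $t_j+\rho_jt$ stays bounded for fixed $t$.
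\end{proof}

\begin{theorem}[\cite{NW03}, Theorem 2.5, second part]\label{simple}
If $A$ is a simple abelian variety and $f:\C\to A$ is nonconstant, then $X_k=A\times W_k$ for every $k\geq0$.
\end{theorem}

(Constant maps must obviously be excluded. In \cite{NW03} this is implicit in the term ``entire curve''.)

\begin{proof}
Clearly $X_k\subset A\times W_k$. Embed $A$ in a projective space. Then $X_k$ is cut out in $A\times\C^{nk}$ by equations
\[
\sum_{i=1}^NP_i(w)\,s_i(y)=0\qquad(y\in A,\ w\in\C^{nk}),
\]
where the $P_i$ are polynomials and the $s_i$ are forms of a common degree, which we may take linearly independent on $A$. It suffices to show that $h=(P_1,\ldots,P_N)\circ g$ vanishes identically for each such equation. Indeed, the $P_i$ then vanish on $W_k$, and the equation holds on all of $A\times W_k$.

Suppose $h\not\equiv0$. The set $\{(y,u)\in A\times\C^N:\sum u_is_i(y)=0\}$ is closed and contains $(f(z),\lambda h(z))$ for all $z,\lambda\in\C$. By Lemma \ref{twice} it contains $(x+\exp(tv),c)$ for all $t$, where $v\neq0$ and $c\neq0$. So $\sum c_is_i$ vanishes on $x+\exp(\C v)$. The Zariski closure of the subgroup $\exp(\C v)$ is a nonzero abelian subvariety, and equals $A$ because $A$ is simple. Hence $\sum c_is_i$ vanishes on $A$, contradicting the linear independence of the $s_i$.
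\end{proof}

\begin{remark}\label{brody}
The proof of Lemma \ref{rescale} is the usual one for the lemmas of Zalcman \cite{Z75} and Brody \cite{B78}, as presented in \cite{D17}, \S1. Inserting a power of the scale factor is an idea of Pang \cite{P89}. Rescaling was combined with the weights of differential polynomials by Bergweiler \cite{B98}, in order to bound the growth of solutions of differential equations. The observation that rescaling in a compact torus produces a line, and hence a subtorus, is Green's \cite{G78}.
\end{remark}

\section{The counter-example}

In \cite{NW03}, Proposition~3.1, the universal covering of an affine bundle over an elliptic curve is used to show that $X_k$ need not be a product. We keep the abelian variety used there, and also the idea of integrating functions tied to the elliptic factor. The Weierstrass functions make the curve explicit.

\begin{proposition}
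There is a holomorphic map $f$ from $\C$ to an abelian threefold $A$ with Zariski dense image such that $X_1$ is not of the form $A\times W$.
\end{proposition}

\begin{proof}
Let $E=\C/L$ be an elliptic curve with Weierstrass functions $\wp$ and $\sigma$, let $S$ be a simple abelian surface, and put $A=E\times S$. Since $\sigma^2\wp$ is entire, we can define $f=(f_1,f_2)$ by
\[
F(0)=0,\qquad F'=(1,\ \sigma^2,\ \sigma^2\wp).
\]
By Theorem \ref{simple}, the image of $(f_2,\sigma^2,\sigma^2\wp)$ is Zariski dense in a product $S\times V$, with $V\subset\C^2$ irreducible. The ratio of the two coordinates is nonconstant on $V$, so $(\wp,f_2)$ has Zariski dense image in the threefold $\P_1\times S$. This map is the composite of $f$ with a morphism $A\to\P_1\times S$. Hence $f(\C)$ is Zariski dense in $A$.

Every point $(x_1,x_2;w_1,w_2,w_3)$ of $X_1\subset E\times S\times\C^3$ with $x_1\neq0$ satisfies $w_3=\wp(x_1)w_2$. As $\wp$ is nonconstant, $X_1=A\times W$ would force $w_2=0$ on $W$. This contradicts $\sigma\not\equiv0$.
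\end{proof}

\end{document}
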